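\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\TM{\hat{T}M}
\def\dd{\dot{\partial}}
\def\wS{\widetilde{S}}
\def\wF{\widetilde{F}}

\begin{document}

\title[A short proof of parameterization-rigidity]
{Projective deformations of geodesic sprays: a short proof of parameterization-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bucataru and Muzsnay proved that, if $S$ is the geodesic spray of a Finsler function $F$, then $S-2\lambda F\mathbb C$ fails to be Finsler metrizable for almost every real $\lambda$. We derive this theorem from a single Lie bracket. One further differentiation shows that at most two non-zero values of $\lambda$ are exceptional, and this bound is sharp.
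\end{abstract}

\maketitle

\section{Introduction}

A spray on a manifold determines a family of parameterized curves, its geodesics. The spray is Finsler metrizable when these curves, with their parameterization, are the geodesics of a Finsler function. It is projectively metrizable when this holds after an orientation preserving change of parameter.

To compare the two notions, one can start with the geodesic spray $S$ of a Finsler function $F$ and deform it to $\wS=S-2\lambda F\mathbb C$, where $\mathbb C$ is the Liouville vector field and $\lambda\neq 0$ is a constant. This replaces the arc length $t$ of each geodesic by the parameter $a+be^{2\lambda t}$, with $\lambda b>0$. Yang \cite{yang11} studied this deformation for projectively flat Finsler functions of constant flag curvature. Bucataru and Muzsnay \cite[Theorem 5.1]{bm12} proved, for every $F$, that $\wS$ is not Finsler metrizable for almost every $\lambda$. Elgendi and Muzsnay \cite{em} extended their theorem to holonomy invariant projective factors.

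The proofs in \cite{bm12} and \cite{em} follow the same plan. They compute the Jacobi endomorphism of $\wS$, diagonalize it, and split the horizontal and vertical distributions accordingly. A second round of brackets then shows that $\mathbb C$ lies in the holonomy distribution of $\wS$, which excludes metrizability by \cite{muzsnay06}.

The proof given here needs none of these steps. If $\wF$ metrizes $\wS$, then the product $F\wF$ is a first integral of the vector fields $\delta/\delta x^i-\lambda F\,\partial/\partial y^i$. Their bracket shows that the fibre derivative of $\wF/F$ solves a homogeneous linear system, whose determinant is a non-zero polynomial in $\lambda$. Unless $\lambda$ is a root, $\wF/F$ is locally constant on the fibres, and this forces $F$ to be linear. The argument uses only the definitions recalled in Section \ref{sec:prelim}.

Some of its ingredients have appeared before. The first order equation satisfied by $\wF$ is classical and goes back to Berwald and Rapcs\'ak; see \cite[Chapter 12]{shen01}. The right hand side of our bracket formula \eqref{bracket} is the curvature of $\wS$, found by other means in \cite[Section 4]{bm12}. The idea of using a compatibility condition to make a quotient constant on the fibres, and then contradicting regularity, occurs for Funk functions on spaces of scalar flag curvature in \cite{bm16}, and for linear projective factors in \cite[Section 4]{em}. What we add is the observation that, through the product $F\wF$, this idea settles the general case at once.

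Section \ref{sec:prelim} fixes the notation. Section \ref{sec:proj} contains the bracket computation, and Section \ref{sec:rigid} deduces from it the theorem of Bucataru and Muzsnay, with the same explicit condition on $\lambda$ as in their proof. Section \ref{sec:exc} is not needed for that theorem. It lowers the number of possible non-zero exceptional values from $2(n-1)$, which is what the proofs in \cite{bm12, em} give in dimension $n$, to two.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a smooth manifold of dimension $n>1$, and let $\TM$ be the bundle of its non-zero tangent vectors, with induced coordinates $(x^i,y^i)$. We sum over repeated indices and write $\dd_i=\partial/\partial y^i$ and $\mathbb C=y^i\dd_i$. Homogeneity always means positive homogeneity in $y$.

A \emph{spray} is a vector field $S=y^i\,\partial/\partial x^i-2G^i\dd_i$ on $\TM$ with $2$-homogeneous coefficients $G^i$. Its \emph{projective class} consists of the sprays $S-2P\mathbb C$, where $P\in C^\infty(\TM)$ is $1$-homogeneous. The \emph{horizontal vector fields} of $S$ are
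\[
\delta_i=\frac{\partial}{\partial x^i}-(\dd_iG^k)\,\dd_k .
\]
They satisfy
\begin{equation}\label{comm}
[\delta_i,\dd_j]=(\dd_i\dd_jG^k)\,\dd_k,\qquad [\delta_i,\delta_j]=R^k_{ij}\,\dd_k ,
\end{equation}
where the second formula defines the \emph{curvature} $R^k_{ij}$. The \emph{Jacobi endomorphism} has components $R^k_j=y^iR^k_{ij}$.

\begin{defn}
A \emph{Finsler function} is a smooth, positive, $1$-homogeneous function $F$ on $\TM$, extended by zero to $TM$, such that $g_{ij}=\frac12\dd_i\dd_jF^2$ has rank $n$. Its \emph{geodesic spray} is the unique spray $S$ that satisfies the Euler--Lagrange equations
\begin{equation}\label{EL}
S(\dd_iF^2)=\frac{\partial F^2}{\partial x^i}.
\end{equation}
We then say that $F$ \emph{metrizes} $S$, and that $S$ is \emph{Finsler metrizable}.
\end{defn}

Equations \eqref{EL} are the coordinate form of the equation $i_Sdd_JF^2=-dF^2$ used in \cite{bm12}. Put $F_i=\dd_iF$ and $F_{ij}=\dd_i\dd_jF$. We need two standard facts:
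\begin{gather}
\ker (F_{ij})=\mathbb R y, \quad\text{and so } (F_{ij})\neq 0; \label{rank}\\
\delta_iF=0 \quad\text{if $F$ metrizes $S$}. \label{hor}
\end{gather}
The first holds because $F_{ij}y^j=0$, while $g_{ij}=FF_{ij}+F_iF_j$ has rank $n>1$. For the second, apply $S$ to Euler's relation $2F^2=y^i\dd_iF^2$. By \eqref{EL} this gives $2S(F^2)=S(F^2)$, so $S(F^2)=0$. Using \eqref{EL} again, we get $0=\dd_iS(F^2)=2\delta_iF^2$.

\section{Projectively related sprays}\label{sec:proj}

From now on $S$ is the geodesic spray of a Finsler function $F$, and $\delta_i$, $R^k_{ij}$, $R^k_j$ refer to $S$. For $\lambda\in\mathbb R$ we set
\[
\wS=S-2\lambda F\mathbb C,\qquad X_i=\delta_i-\lambda F\dd_i .
\]

\begin{prop}\label{prop}
If $\wF$ metrizes $\wS$, then the positive, $0$-homogeneous function $f=\wF/F$ satisfies
\begin{gather}
X_if=2\lambda fF_i, \label{first}\\
\big(R^k_j+\lambda^2F^2\delta^k_j\big)\,\dd_kf=0. \label{second}
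\end{gather}
\end{prop}

\begin{proof}
The coefficients of $\wS$ are $G^k+\lambda Fy^k$, so its horizontal vector fields are $X_i-\lambda F_i\mathbb C$. Formula \eqref{hor}, applied to $\wF$ and to $F$, gives
\[
X_i\wF=\lambda F_i\wF,\qquad X_iF=-\lambda F_iF .
\]
For the quotient this yields \eqref{first}, and for the product it yields $X_i(F\wF)=0$.

By \eqref{hor} and \eqref{comm}, the bracket $[\delta_i,F\dd_j]=F(\dd_i\dd_jG^k)\dd_k$ is symmetric in $i$ and $j$. Hence the terms linear in $\lambda$ cancel in $[X_i,X_j]$, and
\begin{equation}\label{bracket}
[X_i,X_j]=[\delta_i,\delta_j]+\lambda^2F\,(F_i\dd_j-F_j\dd_i).
\end{equation}
The left hand side annihilates $F\wF$, and the right hand side annihilates $F$. So this vector field annihilates $f=F\wF/F^2$, that is,
\[
R^k_{ij}\,\dd_kf+\lambda^2F\,(F_i\dd_jf-F_j\dd_if)=0 .
\]
Contracting with $y^i$, and using $y^iF_i=F$ and $y^i\dd_if=0$, we obtain \eqref{second}.
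\end{proof}

\section{Parameterization-rigidity of the geodesics}\label{sec:rigid}

\begin{thm}[Bucataru--Muzsnay]\label{main}
Let $S$ be the geodesic spray of a Finsler function $F$. Then $\wS=S-2\lambda F\mathbb C$ is not Finsler metrizable for all but finitely many $\lambda\in\mathbb R$. More precisely, $\wS$ is not Finsler metrizable whenever $\lambda\neq0$ and
\begin{equation}\label{det}
\det\big(R^k_j+\lambda^2F^2\delta^k_j\big)\neq0
\end{equation}
at some point $u\in\TM$.
\end{thm}

\begin{proof}
At a fixed point $u$, the determinant is a polynomial in $\lambda$ with leading coefficient $F(u)^{2n}\neq0$. So the second assertion implies the first.

Suppose that $\lambda\ne0$, that \eqref{det} holds at $u$, and that $\wF$ metrizes $\wS$. By continuity \eqref{det} holds near $u$, so \eqref{second} gives $\dd_kf=0$ there. Equation \eqref{first} then becomes $\partial f/\partial x^i=2\lambda fF_i$. Applying $\dd_j$, we get $0=2\lambda fF_{ij}$, which contradicts \eqref{rank}.
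\end{proof}

The eigenvalues of $(R^k_j)$ are $0$ and the functions denoted by $\kappa_1,\dots,\kappa_{n-1}$ in \cite{bm12}. For $\lambda\neq0$, condition \eqref{det} is therefore exactly the condition $\lambda^2F^2+\kappa_\alpha\neq0$ used there. For constant flag curvature $\kappa$ it is Yang's condition $\kappa+\lambda^2\neq0$. As in \cite{bm12}, the argument is local: $\wS$ is not metrizable on any neighbourhood of $u$ in $\TM$.

\begin{corollary}[Bucataru--Muzsnay]
Every projective class of sprays has infinitely many members that are not Finsler metrizable.
\end{corollary}

\begin{proof}
If the class has a metrizable member, apply Theorem \ref{main} to it. Otherwise it suffices to note that the class is infinite, since the multiples of any Riemannian norm are projective factors.
\end{proof}

The same argument proves \cite[Theorem 1]{em}, in which the projective factor is $\lambda P$, for a $1$-homogeneous function $P\not\equiv0$ with $\delta_iP=0$. Work near a point where $P\neq0$, and replace $F$ by $P$ in Proposition \ref{prop} and in \eqref{det}. For $f=\wF/P$ we obtain $\dd_kf=0$ and $\dd_i\dd_jP=0$. Hence $\dd_i\dd_j\wF=0$, which contradicts \eqref{rank} for $\wF$.

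\section{The exceptional values}\label{sec:exc}

So far we have used \eqref{second} only to show that $\dd_kf$ vanishes. Differentiating it at a maximum point of $f$ on a fibre gives more.

\begin{thm}\label{two}
Let $S$ be the geodesic spray of a Finsler function $F$, and suppose that $S-2\lambda F\mathbb C$ is Finsler metrizable for some $\lambda\neq0$. Then every tangent space $T_xM$ contains a non-zero vector $u$ at which
\begin{equation}\label{flag}
R^k_j=-\lambda^2\big(F^2\delta^k_j-FF_jy^k\big),
\end{equation}
that is, all flag curvatures with flagpole $u$ equal $-\lambda^2$. Moreover, $S-2\mu F\mathbb C$ is not Finsler metrizable for any $\mu\notin\{0,\lambda,-\lambda\}$.
\end{thm}

\begin{proof}
Let $f$ be as in Proposition \ref{prop}, and put $A^k_j=R^k_j+\lambda^2F^2\delta^k_j$. Since $f$ is $0$-homogeneous, its restriction to $T_xM\setminus\{0\}$ attains a maximum at some $u$, and there $\dd_kf=0$. The bracket $[X_i,\dd_k]$ is a combination of the fields $\dd_l$, so it annihilates $f$ at $u$. By \eqref{first}, we have at $u$
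\[
X_i\dd_kf=\dd_kX_if=2\lambda fF_{ik}.
\]
Applying $X_i$ to \eqref{second} and evaluating at $u$, we therefore find $F_{ik}A^k_j=0$. By \eqref{rank}, this means that $A^k_j=y^k\omega_j$ at $u$, for some numbers $\omega_j$.

From \eqref{comm} and \eqref{hor} we have $F_kR^k_j=0$. Contracting $A^k_j=y^k\omega_j$ with $F_k$ thus gives $\omega_j=\lambda^2FF_j$, which is \eqref{flag}.

By \eqref{flag}, the only eigenvalues of $(R^k_j)$ at $u$ are $0$ and $-\lambda^2F^2$. Hence every $\mu\notin\{0,\lambda,-\lambda\}$ satisfies \eqref{det} at $u$, and Theorem \ref{main} applies.
\end{proof}

Classical examples show that two non-zero exceptional values do occur, in every dimension. On the unit ball of $\mathbb R^n$, put $\rho=1-|x|^2$, $\beta=\langle x,y\rangle$ and $\alpha=\sqrt{\rho|y|^2+\beta^2}$, and consider
\[
F=\frac{\alpha}{\rho},\qquad B_\pm=\frac{(\alpha\pm\beta)^2}{\rho^2\alpha}.
\]
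These are the Klein metric, Berwald's metric and its reverse. Each of them is a projectively flat Finsler function, and the geodesic spray of such a function $L$ has coefficients $G^i=Py^i$, with $P=\frac{y^k}{2L}\frac{\partial L}{\partial x^k}$; see \cite{berwald29, shen03}. This formula gives $P=\beta/\rho$ for $F$, and $P=\beta/\rho\pm F$ for $B_\pm$. So $B_\pm$ metrizes $S\mp2F\mathbb C$, where $S$ is the geodesic spray of $F$ (compare \cite[Example 1]{em}). By Theorem \ref{two}, the deformation $S-2\lambda F\mathbb C$ of the Klein spray is Finsler metrizable exactly for $\lambda\in\{-1,0,1\}$.

\end{document}
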